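\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wL}{\omega_{\mathrm L}}
\newcommand{\gE}{\gamma_{\mathrm E}}
\newcommand{\um}{u_{\max}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Spin noise spectroscopy of light shifts with moving atoms:\\
exact line shape, central hole and level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probe of a spin noise experiment shifts the Zeeman sublevels and splits the
Larmor resonance. We derive the noise correlator in the dispersive regime for any
spin, any beam profile and any stationary atomic motion. A central hole, like the one
seen in metastable helium, follows from an exact identity: the noise at the Larmor
frequency is capped by the spin renewal rate, whatever the probe power. For the
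helium transition probed with light polarized along the field, this bound holds at
any detuning and saturation. The peak separation is not in general a measure of the
light shift, since for diffusing atoms it is exponentially small in the inverse
power. We give instead a formula that returns the shift with two-sided error bounds,
needs no model of the motion, and applies to unresolved lines. Finally, one noise
ratio determines both angular momenta of an isolated transition, except for two pairs
of transitions whose dispersive noise spectra coincide.
\end{abstract}

\maketitle

\section{Introduction}

Spin noise spectroscopy reads the spontaneous fluctuations of an unpolarized ensemble
from the polarization of a transmitted beam \cite{Aleksandrov,Crooker,Sinitsyn}. The
Faraday rotation follows the orientation of the spins. For a spin larger than $1/2$,
the ellipticity follows their alignment \cite{FominAlign,Kozlov,Liu}.

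An intense probe also acts on the spins. Fomin \textit{et al.} \cite{Fomin} showed
that its tensor light shift splits the Larmor line of a spin $J$ into $2J$
components. Their spacing is proportional to $3\cos^2\theta-1$, where $\theta$ is the
angle between the polarization and the magnetic field. That theory assumes a uniform
intensity and a phenomenological linewidth. Delpy \textit{et al.} \cite{Delpy}
resolved the doublet on the $J=1\to J'=0$ transition of metastable helium. They
proposed the peak separation as a measure of the light shift, and its dependence on
$\theta$ as a signature of the level structure. They fitted the central hole
empirically, and left the line shape and the case of higher spins open. Motion
through a finite beam has been treated analytically for a probe that leaves the atoms
unperturbed \cite{Aoki,Lucivero,Shaham}. More recently, Yuan \textit{et al.}
\cite{Yuan} combined ballistic motion with the full optical dynamics in a Monte Carlo
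calculation of the noise. We know of no analytical theory of spin noise that includes
both the motion and the light shift.

Here we ask what the spectrum looks like when both are present, and what it can
measure when the motion is unknown. The answers rest on one fact: the weight of an
atom in the signal is proportional to the rate at which the light shifts its phase.

We begin with the model. We then state the results on the line shape, the hole, the
peak separation, the light shift and the level structure. The last part explains and
derives each of them.

\section{Setup and model}

We use the geometry of Ref.~\cite{Delpy} and set $\hbar=1$. The magnetic field lies
along $x$ and gives the Larmor frequency $\wL$. The probe has power $P$ and photon
flux $I_{\rm ph}$, and propagates along $z$. It is linearly polarized along an axis
$\parallel$ at an angle $\theta$ from $x$, and $\perp$ is the other transverse axis.
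The vapor is optically thin and its atoms are independent. Their trajectories are
classical and depend neither on the light nor on the internal state. Unless stated
otherwise we work in the dispersive regime, where photon scattering is neglected. We
write $X=J(J+1)$ and $N=2J+1$.

The dispersive coupling is standard \cite{Happer,Geremia}, and we recall it in the
form needed below. For an isolated transition $J\to J'$, it is proportional to the
projector onto total angular momentum $J'$ of the atom and the photon spin
$\mathbf S$. In Cartesian polarization indices, $Y=\mathbf J\cdot\mathbf S$ obeys
\begin{equation}
Y_{ij}=-i\epsilon_{ijk}J_k,\qquad
(Y^2)_{ij}=X\delta_{ij}-\tfrac12\{J_i,J_j\}-\tfrac12Y_{ij}.
\end{equation}
Its eigenvalues $\mu=J,-1,-J-1$ add up to $-2$, so the projector onto $\mu$ is
proportional to $Y^2+(2+\mu)Y+\text{const}$. Without its scalar part, the coupling to
the field operators $a_i$ is therefore
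\begin{equation}
\frac{u}{2I_{\rm ph}}\,a_i^\dagger a_j
\bigl(\{J_i,J_j\}+i\lambda\epsilon_{ijk}J_k\bigr),\qquad
\lambda=2\mu+3=
\begin{cases}2J+3,&J'=J+1,\\ 1,&J'=J,\\ 1-2J,&J'=J-1.\end{cases}
\label{lambda}
\end{equation}
The tensor light shift $u$ is proportional to the local intensity divided by the
Doppler-shifted detuning. For $1\to0$, $|u|$ is the shift studied in
Ref.~\cite{Delpy}. Setting $a_\parallel=\sqrt{I_{\rm ph}}$ gives
\begin{equation}
H=\wL J_x+u(t)J_\parallel^2 .
\label{H}
\end{equation}
Each atom adds $-iu(\{J_\parallel,J_\perp\}-i\lambda J_z)/(2\sqrt{I_{\rm ph}})$ to
$a_\perp$. Balanced detection measures the two quadratures of this field. In photons
per second and up to a sign, the Faraday and ellipticity signals of the atom are
\begin{equation}
i_F=\lambda uJ_z,\qquad
i_E=u\{J_\parallel,J_\perp\}
=u\bigl[\cos2\theta\,\{J_x,J_y\}+\sin2\theta\,(J_y^2-J_x^2)\bigr].
\label{signals}
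\end{equation}
The spectra will not depend on the sign of $u$, so we take $0\le u\le\um$.

When $\wL$ is large compared with the light shifts and with the rate of change of
$u$, we may replace $J_\parallel^2$ in Eq.~(\ref{H}) by its secular part
$\kappa J_x^2+\text{const}$, where
\begin{equation}
\kappa=(3\cos^2\theta-1)/2 .
\end{equation}
We make this replacement, as in Ref.~\cite{Fomin}. At $\theta=0$ it is exact for any
field.

Relaxation, in the gas or on the walls, consists of events that leave the atom
unpolarized. We call \emph{history} the part of a trajectory between two such events.
Each history has its own function $u(t)$, set to zero before its start and after its
end. We assume that the family of histories is statistically stationary, but we do
not specify the motion.

Brackets $\av{\cdots}$ denote the mean of the sum over histories of a quantity
belonging to one history. We define
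\begin{equation}
M_k=\av{u^k},\qquad c_0(t)=\frac{\av{u(0)u(t)}}{M_2},\qquad
\varepsilon(t)=\frac1t\int_0^t[1-c_0(t')]\,dt' .
\end{equation}
We assume that $M_2$ is finite and $c_0$ is continuous, so that $\varepsilon(t)\to0$
as $t\to0$. Since $u\propto P$, neither $c_0$ nor $\varepsilon$ depends on the power.
In a finite cell, histories start at a finite total rate $R$, the spin renewal rate.
With an overbar for the average per history, stationarity gives Campbell's formula
\begin{equation}
\av{A(0)}=R\,\overline{\textstyle\int A(t)\,dt}
\label{Campbell}
\end{equation}
for any quantity $A(t)$ carried by a history.

\section{Analytical results}

\textit{Line shape.} Near $\wL$, the correlator of the signal $\alpha=F,E$ is
$W_\alpha c_\alpha(t)\cos\wL t$, with the envelope
\begin{equation}
c_\alpha(t)=\frac1{M_2}\sum_n p^\alpha_n\,
\av{u(0)u(t)\cos[n\kappa\varphi(t)]},\qquad
\varphi(t)=\int_0^tu(t')\,dt' .
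\label{c}
\end{equation}
The index $n=2m+1$ labels the coherence between the sublevels $m$ and $m+1$ along
$x$. It runs from $1-2J$ to $2J-1$ in steps of two. The weights are normalized to
one, with $p_n^F\propto N^2-n^2$ and $p_n^E\propto n^2(N^2-n^2)$. Their second
moments $\nu_\alpha=\sum_nn^2p_n^\alpha$ and the noise powers are
\begin{equation}
\nu_F=\frac{N^2-4}5,\quad \nu_E=\frac{3N^2-20}7,\quad
W_F=\frac{\lambda^2XM_2}3,\quad W_E=\frac{\nu_FXM_2}3\cos^22\theta .
\label{W}
\end{equation}
For $J=1/2$ there is no ellipticity noise and no splitting, so we take $J\ge1$ unless
stated otherwise. The function $c_0$ is the envelope measured at low power, or at the
magic angle $\kappa=0$.

The two-sided spectrum of this correlator, which adds to the shot noise, is
$S_\alpha(\omega-\wL)+S_\alpha(\omega+\wL)$. We study the line
\begin{equation}
S_\alpha(\delta)=\frac{W_\alpha}2\int c_\alpha(t)e^{i\delta t}dt ,
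\label{S}
\end{equation}
which is even in $\delta$. For a Gaussian beam, Eq.~(\ref{det}) below gives
$c_\alpha$ as an explicit convergent series, from ballistic to diffusive motion.

\textit{Central hole.} Let $\Phi=\int u\,dt$ be the integral over a whole history.
For $\kappa\ne0$, any beam and any motion,
\begin{equation}
S_E(0)=\frac{2XR\cos^22\theta}{3\kappa^2}\sum_np_n^F\,
\overline{\sin^2\frac{n\kappa\Phi}2},\qquad
S_F(0)=\frac{2XR\lambda^2}{3\kappa^2}\sum_n\frac{p_n^F}{n^2}\,
\overline{\sin^2\frac{n\kappa\Phi}2}.
\label{hole}
\end{equation}
The first formula holds for all $J$ and the second for integer $J$. Both sums are at
most one, so the noise at $\wL$ is bounded independently of the power. In contrast,
\begin{equation}
\sup_\delta S_\alpha(\delta)\ge\frac{2W_\alpha}{3\sigma_\alpha}
\bigl[1-3\varepsilon(2/\sigma_\alpha)\bigr],\qquad
\sigma_\alpha^2=\nu_\alpha\kappa^2\frac{M_4}{M_2},
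\label{peak}
\end{equation}
and this bound grows in proportion to $P$ at high power. These lines therefore always
develop a hole, with $S_\alpha(0)/\sup S_\alpha=O(1/P)$. The Faraday line of a
half-integer spin behaves differently: a fraction $p_0^F=3N/(8X)$ of its area remains
in an unshifted copy of the weak-probe line.

For the $1\to0$ transition at $\theta=0$, the dispersive approximation is not needed
for the bound at the center:
\begin{equation}
S_F(0)=S_E(0)\le\tfrac43R .
\label{ceiling}
\end{equation}
This holds at any detuning and intensity. It includes spontaneous emission, optical
pumping, Doppler shifts, and collisions that change the velocity or the optical
phase. The constant $4/3$ is optimal.

\textit{Peak separation.} Consider again $1\to0$ at $\theta=0$, in the dispersive
regime. Let the atoms diffuse in an unbounded medium, with diffusion constant $D$,
relaxation rate $\gamma$ and number $\varrho$ per unit transverse area. The beam is
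collimated, and the shift $u(\mathbf r)$ is any bounded profile with a finite rms
radius. With $\gE$ Euler's constant, define
\begin{equation}
U=\int u\,d^2r,\qquad g=\frac U{4\pi D},\qquad
\ln(4D\tau)=2\gE+\iint\frac{u(\mathbf r)u(\mathbf r')}{U^2}
\ln|\mathbf r-\mathbf r'|^2\,d^2r\,d^2r' .
\label{g}
\end{equation}
The coupling $g$ is proportional to $P$ and independent of the beam size. For
$u=u_0e^{-2r^2/w^2}$, one has $g=u_0w^2/(8D)$ and $\tau=e^{\gE}w^2/(4D)$.

Let $L=-\ln(\tau\sqrt{\gamma^2+\delta^2})$. Without the light shift, the line has a
peak that diverges as $L$ \cite{Lucivero}. For every $g>0$ we find instead
\begin{equation}
S(\delta)\sim\frac{8\pi\varrho D}{3L}\qquad(L\to\infty).
\label{log}
\end{equation}
The divergence becomes a zero, whose coefficient depends neither on the power nor on
the beam profile.

The positions $\pm\delta_p$ of the highest points of the line are set by the scale
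\begin{equation}
\omega_*=\tau^{-1}e^{-1/g}.
\end{equation}
Let the power tend to zero at fixed $\gamma/\omega_*$. If $\gamma\ge e\,\omega_*$,
then $\delta_p/\omega_*\to0$. Otherwise the line is a doublet, and
\begin{equation}
\frac{\delta_p}{\omega_*}\to e^{\vartheta\cot\vartheta}\sin\vartheta,
\quad\text{where}\quad
\frac\gamma{\omega_*}=e^{\vartheta\cot\vartheta}\cos\vartheta,\quad
0<\vartheta\le\frac\pi2 .
\label{split}
\end{equation}
For a Gaussian beam and $\gamma=0$, this gives
$\delta_p/u_0\sim e^{-\gE-1/g}/(2g)$. The peak separation can thus be an arbitrarily
small fraction of the light shift.

\textit{Light shift.} The shift can nevertheless be obtained without a model of the
motion. For every delay $t>0$,
\begin{equation}
\sigma_\alpha^2\,\bigl[1-b(t)-8\beta\varepsilon(t)\bigr]\ \le\
\frac{2[c_0(t)-c_\alpha(t)]}{t^2}\ \le\ \sigma_\alpha^2 ,
\label{bounds}
\end{equation}
where $b(t)=[(2J-1)\kappa\um t]^2/12$ and $\beta=\um^2M_2/M_4$. The middle term
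contains only two measured envelopes, each normalized to one at $t=0$. Every delay
gives a lower bound on the rms shift $(M_4/M_2)^{1/2}$, and the limit $t\to0$ gives
its exact value. The error due to motion and relaxation is controlled by
$\varepsilon$, which is itself measured. For the Gaussian profile $\beta=2$, and for
$J=1$, $\theta=0$ the on-axis shift is given by
\begin{equation}
u_0^2=\lim_{t\to0}\frac{4[c_0(t)-c_F(t)]}{t^2}.
\label{u0}
\end{equation}
The density, the beam radius and the detector gain do not enter, and the doublet need
not be resolved.

\textit{Level structure.} At $\theta=0$, for any power, beam and motion, the ratio of
the two noise powers is
\begin{equation}
\frac{W_F}{W_E}=
\begin{cases}
5(2J+3)/(2J-1)\ \in(5,25],&J'=J+1,\\[2pt]
5(2J-1)/(2J+3)\ \in[1,5),&J'=J-1,\\[2pt]
5/[(2J-1)(2J+3)]\ \in(0,1],&J'=J.
\end{cases}
\label{ratio}
\end{equation}
For $J=1/2$ it is infinite. This one number determines both $J$ and $J'$, except
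within the pairs
\begin{equation}
\{1\to0,\ 1\to1\}\qquad\text{and}\qquad
\{\tfrac12\to\tfrac12,\ \tfrac12\to\tfrac32\}.
\label{pairs}
\end{equation}
No dispersive rotation or ellipticity spectrum can do better. Within each pair these
spectra coincide at all angles and fields, once the power is rescaled. In particular,
the polarization dependence of the splitting does not single out $1\to0$, contrary to
the interpretation in Ref.~\cite{Delpy}.

When several far-detuned upper levels contribute, $\lambda$ is an unknown constant.
The light shift then still determines $J$, because
\begin{equation}
\lim_{t\to0}\frac{c_0(t)-c_E(t)}{c_0(t)-c_F(t)}=\frac{\nu_E}{\nu_F}
=\frac{15}7-\frac{40}{7(2J-1)(2J+3)}
\label{spin}
\end{equation}
is strictly increasing in $J$. At a finite delay with $b<1$, the ratio differs from
this limit by a factor between $1-b$ and $1/(1-b)$, whatever the motion.

\section{Physical interpretation and derivations}

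\textit{Line shape.} Along a history, the secular Hamiltonian is diagonal in $m$ and
the density matrix stays equal to the identity divided by $N$. The signals
(\ref{signals}) are traceless and the spins of different histories are independent,
so there are no cross terms. A signal $uO$ thus has the correlator
\begin{equation}
\frac1N\sum_{m,m'}|O_{m'm}|^2e^{i(m'-m)\wL t}
\av{u(0)u(t)e^{i\kappa(m'^2-m^2)\varphi(t)}} .
\end{equation}
The terms at $\pm\wL$ have $|m'-m|=1$. For $m'=m+1$ we have $m'^2-m^2=n$ and
\begin{equation}
|(J_z)_{m+1,m}|^2=\frac{N^2-n^2}{16},\qquad
|\{J_x,J_y\}_{m+1,m}|^2=\frac{n^2(N^2-n^2)}{16}.
\end{equation}
The operator $J_y^2-J_x^2$ contributes only near $0$ and $2\wL$. The weights are even
in $n$, which gives Eq.~(\ref{c}). Equation~(\ref{W}) and the value of $p_0^F$ follow
from the power sums
\begin{equation}
\sum_n(N^2-n^2)\,\{1,\,n^2,\,n^4\}=\frac{2N(N^2-1)}3
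\Bigl\{1,\ \frac{N^2-4}5,\ \frac{(N^2-4)(3N^2-20)}{35}\Bigr\}.
\end{equation}
Equation~(\ref{c}) describes a randomly modulated oscillator in the sense of Anderson
and Kubo \cite{Anderson,Kubo}. Its special feature is that the same function $u$
modulates the amplitude and the frequency.

To make it explicit, take $u=u_0e^{-2r^2/w^2}$, a uniform density and a relaxation
rate $\gamma$. Let the displacements along the two transverse axes be independent
centered Gaussian processes, each with mean square $d(t)$ over a time $t$. This covers
Maxwellian free flight, diffusion with $d=2Dt$, and Langevin motion between the two.
For $l$ times in $[0,t]$ with $t_1=0$ and $t_l=t$, set
$\mathsf D_{ij}=d(|t_i-t_j|)$ and $\Pi_{ij}=\delta_{ij}-1/l$. Then
\begin{equation}
\av{u(t_1)\cdots u(t_l)}=\frac{2M_2}l\,
\frac{u_0^{\,l-2}e^{-\gamma t}}{\det(1-2\,\Pi\mathsf D\Pi/w^2)} .
\label{det}
\end{equation}
Indeed, the integral over the centroid of the $l$ positions gives $\pi w^2/(2l)$,
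while $M_2=\varrho u_0^2\pi w^2/4$. The deviations from the centroid have covariance
$-\Pi\mathsf D\Pi/2$ along each axis, and the Gaussian average over each axis gives
the determinant to the power $-1/2$.

Expanding the cosine in Eq.~(\ref{c}) now gives a series of time integrals of
Eq.~(\ref{det}). It converges for all $t$, since $|\varphi|\le u_0t$. Like those of
the cosine, its partial sums are alternately upper and lower bounds. For $J=1$,
$\theta=0$ and $u_0\to\infty$ at fixed $u_0t$, the determinant tends to one and
$c_\alpha\to\int_0^12v\cos(vu_0t)\,dv$. The normalized line therefore tends, as a
distribution, to $|\delta|/u_0^2$ on $|\delta|<u_0$. The beam profile alone thus
broadens each peak in proportion to the power, without any absorption.

\textit{Central hole.} Applying Eq.~(\ref{Campbell}) to Eqs.~(\ref{c}) and (\ref{S})
gives
\begin{equation}
S_\alpha(\delta)=\frac{W_\alpha R}{2M_2}\sum_np_n^\alpha\,
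\overline{\Bigl|\int u(t)\,e^{i\delta t-in\kappa\varphi(t)}dt\Bigr|^2}.
\end{equation}
Since $u=\dot\varphi$, the integrand is a total derivative at $\delta=0$. For
$n\ne0$, the squared modulus is $4\sin^2(n\kappa\Phi/2)/(n\kappa)^2$. Together with
$p_n^E=n^2p_n^F/\nu_F$, this proves Eq.~(\ref{hole}). An atom that radiates more
strongly also drifts out of phase with the Larmor precession more quickly, and the
two effects cancel exactly.

For Eq.~(\ref{peak}), average $S_\alpha$ over $\delta$ with the Fej\'er kernel of
duration $T$, which is nonnegative and has unit area. The upper bound in
Eq.~(\ref{bounds}), proved independently below, gives
$c_\alpha\ge c_0-\sigma_\alpha^2t^2/2$. Hence
\begin{equation}
\sup S_\alpha\ge\frac{W_\alpha}2\int_{-T}^T\Bigl(1-\frac{|t|}T\Bigr)c_\alpha\,dt
\ge\frac{W_\alpha T}2\Bigl[1-2\varepsilon(T)-\frac{\sigma_\alpha^2T^2}{12}\Bigr].
\end{equation}
The choice $T=2/\sigma_\alpha$ gives Eq.~(\ref{peak}). Its growth with power follows
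from $W_\alpha\propto P^2$ and $\sigma_\alpha\propto P$.

\textit{The helium transition at any saturation.} We now keep the upper state
$\ket e$, and use the Cartesian lower states $\ket x,\ket y,\ket z$, where $\ket x$
is the sublevel $m=0$. At $\theta=0$,
\begin{equation}
H=\wL J_x-\Delta(t)\ket e\bra e
+\tfrac12\bigl[\Omega(t)\ket e\bra x+\Omega^*(t)\ket x\bra e\bigr].
\end{equation}
The detuning $\Delta(t)$ and the complex Rabi frequency $\Omega(t)$ are arbitrary
along the history, so they can contain the Doppler effect and collisions. The upper
state decays to each lower state at the rate $\Gamma/3$.

The atom adds $-is/\sqrt{I_{\rm ph}}$ to $a_\perp$, where
$s=\Omega^*\ket y\bra e/2$. The noise above shot noise is given by the normally and
time-ordered correlator of this field. For $t>t'$ and one history, it is the
expectation of $s^\dagger(t)s(t')\pm s(t)s(t')$ plus its complex conjugate, with one
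sign for each signal.

The density matrix $\rho$ has no elements between $\{\ket x,\ket e\}$ and
$\{\ket y,\ket z\}$. Thus $s$ has zero mean, and different histories again give no
cross terms. As in Ref.~\cite{Mollow}, we write the first block as
\begin{equation}
\int_{t_0\le t} d\mathcal N(t_0)\,\ket{\psi(t;t_0)}\bra{\psi(t;t_0)} .
\end{equation}
Here $\psi$ starts from $\ket x$ at $t_0$ and evolves under
$H-i\Gamma\ket e\bra e/2$. The measure $d\mathcal N$ counts the preparations in
$\ket x$. It has a mass $1/3$ at the start of the history and a density
$\Gamma\rho_{ee}/3$ afterwards.

By the quantum regression theorem, we must propagate
$s\rho=\frac12\Omega^*\int d\mathcal N\,\psi_e\ket y\bra\psi$ from $t'$ to $t$. This
operator never acquires an $ee$ element, so spontaneous emission feeds nothing back.
The ket precesses at $\wL$ between $\ket y$ and $\ket z$, and the bra continues as
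$\bra{\psi(t;t_0)}$. The trace with $s(t)$ therefore vanishes. Because
$i\dot\psi_x=\Omega^*\psi_e/2$, the trace with $s^\dagger(t)$ is
\begin{equation}
\cos[\wL(t-t')]\int_{t_0\le t'}d\mathcal N(t_0)\,
\dot\psi_x^*(t;t_0)\,\dot\psi_x(t';t_0).
\end{equation}
Let $t_f$ be the end of the history. Equation~(\ref{Campbell}) gives the exact line
shape
\begin{equation}
S_F(\delta)=S_E(\delta)=\frac R2\sum_\pm\overline{\int d\mathcal N(t_0)
\Bigl|\int_{t_0}^{t_f}\dot\psi_x(t;t_0)\,e^{\pm i\delta t}dt\Bigr|^2}.
\label{exact}
\end{equation}
The integrand is again a total derivative at $\delta=0$. The squared modulus is then
$|1-\psi_x(t_f;t_0)|^2\le(1+\chi)^2$, where $\chi=|\psi_x(t_f;t_0)|\le1$.

A preparation ends in spontaneous emission with probability
$1-\|\psi(t_f;t_0)\|^2\le1-\chi^2$, and one third of the emissions return to
$\ket x$. Hence
\begin{equation}
\int d\mathcal N\le\frac13+\frac13\int(1-\chi^2)\,d\mathcal N,
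\qquad\text{that is,}\qquad\int(2+\chi^2)\,d\mathcal N\le1 .
\end{equation}
Now $4(2+\chi^2)-3(1+\chi)^2=(1-\chi)(5-\chi)\ge0$, so
$\int(1+\chi)^2d\mathcal N\le4/3$. This proves Eq.~(\ref{ceiling}). By
Eq.~(\ref{hole}), the bound is reached in the dispersive limit when every history has
$\Phi=\pi$. The interference involved is related to the dark line in the spontaneous
emission of a driven atom at rest \cite{Zhu}.

\textit{Peak separation.} A diffusing atom returns to the beam many times. These
returns build the narrow logarithmic peak of the weak-probe line, as they do in
Ramsey narrowing \cite{Xiao,Firstenberg,Pugatch}. Over a time $t$ they also add up to
a phase of order $g\ln(t/\tau)$, which reaches one at $t\sim1/\omega_*$. To make this
precise, we adapt the rank-one decomposition used by Simon for weakly bound states in
two dimensions \cite{Simon} to the imaginary potential $iu$.

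Set $\eta=\gamma-i\delta$, and let $(\cdot,\cdot)$ be the scalar product of functions
on the plane. The Feynman--Kac formula turns Eqs.~(\ref{c}) and (\ref{S}) into
\begin{equation}
S=\frac\varrho3\re[G(\eta)+G(\eta^*)],\qquad
G(\eta)=\bigl(u,(\eta-D\nabla^2+iu)^{-1}u\bigr).
\end{equation}
Introduce the unit vector $f=\sqrt{u/U}$ and write
$\sqrt u\,(\eta-D\nabla^2)^{-1}\sqrt u=g\mathcal K$. The operator $\mathcal K$ does
not depend on the power. Its kernel is $2f(\mathbf r)K_0(\xi)f(\mathbf r')$, where
$\xi=|\mathbf r-\mathbf r'|\sqrt{\eta/D}$ and $K_0$ is the modified Bessel function.
The resolvent identity gives $G=U(f,g\mathcal K(1+ig\mathcal K)^{-1}f)$, so that
\begin{equation}
\hat S\equiv\frac{3S}{\varrho U}=-\im[h(\eta)+h(\eta^*)],\qquad
h=\bigl(f,(1+ig\mathcal K)^{-1}f\bigr).
\label{Sh}
\end{equation}

Uniformly for $|\arg\xi|\le\pi/4$, we have
$2K_0(\xi)=-\ln(e^{2\gE}\xi^2/4)+O(|\xi|)$. Since $u$ is bounded and has a finite rms
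radius, it follows that, in Hilbert--Schmidt norm,
\begin{equation}
\mathcal K=\Lambda\,f(f,\cdot)+Q(\eta),\qquad \Lambda=-\ln(\eta\tau),\qquad
Q(\eta)=Q_0+O(|\eta\tau|^{1/2}).
\end{equation}
The operator $Q_0$ has the kernel
$-f(\mathbf r)\ln[e^{2\gE}|\mathbf r-\mathbf r'|^2/(4D\tau)]f(\mathbf r')$ and is
self-adjoint. The definition of $\tau$ makes $(f,Q_0f)=0$. Inverting the rank-one
term gives
\begin{equation}
h=\frac1{1/h_1+ig\Lambda},\qquad h_1=\bigl(f,[1+igQ(\eta)]^{-1}f\bigr).
\label{h}
\end{equation}
At fixed $g$ and $\eta\to0$, $h_1$ has a finite limit whose real part is
$(f,[1+g^2Q_0^2]^{-1}f)>0$. Also $\re\Lambda=L$ and $|\im\Lambda|\le\pi/2$. Thus
$\hat S\sim2/(gL)$, which is Eq.~(\ref{log}).

Now let $g\to0$. For $|\eta\tau|\ge1$, we have $\|g\mathcal K\|\le\um/|\eta|=O(g)$,
and so $\hat S=O(g)$. For $|\eta\tau|\le1$, we expand $h_1$ to second order. With
$q=\|Q_0f\|^2$, we obtain uniformly
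\begin{equation}
h=\frac1{1+g^2q+ig\Lambda}+O(g^3+g|\eta\tau|^{1/2}).
\label{hsmall}
\end{equation}
The terms linear in $g\im\Lambda$ cancel between $\eta$ and $\eta^*$, which leaves
\begin{equation}
\hat S=1-\frac{(1-gL)^2}{1+g^2L^2}+O(g^2+ge^{-L/2}).
\end{equation}
At $\delta=\omega_*$ this equals $1-O(g^2)$. A global maximum must therefore have
$gL\to1$. The term $e^{-L/2}$ is then negligible, so in fact $gL=1+O(g)$. In other
words, $\zeta=\ln(\eta/\omega_*)=1/g-\Lambda$ stays bounded at the maximum.

For bounded $\zeta$, Eq.~(\ref{hsmall}) gives
\begin{equation}
h=\frac{1-i}2+\frac{g\zeta}2+\frac{ig^2q}2+\frac{1+i}4g^2\zeta^2+O(g^3),\qquad
\hat S=1-g^2q-\frac{g^2}2\re\zeta^2+O(g^3).
\end{equation}
The maxima of $S$ thus converge to the minima of $\re\zeta^2=\ell^2-\vartheta^2$,
where $\ell=\ln|\eta/\omega_*|$ and $\vartheta=\arctan(|\delta|/\gamma)$. If
$\gamma=0$, then $\vartheta=\pi/2$ and the minimum is at $\ell=0$. If $\gamma>0$,
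then $\ell=\ln(\gamma/\omega_*)-\ln\cos\vartheta$ and
\begin{equation}
\frac d{d\vartheta}(\ell^2-\vartheta^2)=2\tan\vartheta\,(\ell-\vartheta\cot\vartheta).
\end{equation}
The last factor increases strictly from $\ln(\gamma/\omega_*)-1$ to $+\infty$. The
unique minimum is therefore at $\vartheta=0$ if $\gamma\ge e\,\omega_*$, and at
$\ell=\vartheta\cot\vartheta$ otherwise. This proves Eq.~(\ref{split}).

We can estimate $g$ for the experiment of Ref.~\cite{Delpy}. On the $1\to0$ line of
wavelength $\lambda_0$, $U=\lambda_0^2\Gamma I_{\rm ph}/(8\pi|\Delta|)$. We take
$\lambda_0=1083$~nm, $\Gamma/2\pi=1.6$~MHz, $\Delta/2\pi=1.5$~GHz, and
$D\approx470$~cm$^2$/s at 1~Torr \cite{Phelps}. This gives $g\approx0.5$ per
milliwatt. It is only an order of magnitude, because the Doppler width and the mean
free path are not negligible there. It indicates that motion and light shift are of
comparable importance at the 1--5~mW used, so that neither the static picture nor the
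limit (\ref{split}) should be quantitative.

\textit{Light shift.} Motion reshapes the line, but it has no time to change the
phase acquired over a short delay. This is the idea behind the invariance of the
second moment under motional narrowing \cite{Anderson}. Here the second moment of the
line can be infinite, as it is for diffusion, so we work with the difference of two
envelopes.

For all real $v$, $v^2/2-v^4/24\le1-\cos v\le v^2/2$. We insert this in
Eq.~(\ref{c}), using $u\ge0$ and $|n\varphi|\le(2J-1)\um t$. The result is
\begin{equation}
\frac{2[c_0(t)-c_\alpha(t)]}{t^2}=\sigma_\alpha^2B(t)\,[1-b_\alpha(t)],\qquad
B(t)=\frac{\av{u(0)u(t)\varphi(t)^2}}{t^2M_4},
\label{B}
\end{equation}
with $0\le b_\alpha\le b$. To bound $B$, note that any four numbers $u_1,\dots,u_4$
in $[0,\um]$ satisfy
\begin{align}
0\le\frac14\sum_iu_i^4-u_1u_2u_3u_4
&=\frac{(u_1^2-u_2^2)^2+(u_3^2-u_4^2)^2}4+\frac{(u_1u_2-u_3u_4)^2}2\nonumber\\
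&\le\um^2\bigl[(u_1-u_2)^2+(u_3-u_4)^2+(u_1-u_3)^2+(u_2-u_4)^2\bigr].
\end{align}
The last step uses $u_1u_2-u_3u_4=(u_1-u_3)u_2+u_3(u_2-u_4)$.

Take for these numbers $u(0),u(t'),u(t''),u(t)$. Apply $\av{\cdots}$, and average
over $t'$ and $t''$ in $[0,t]$. By stationarity, the first difference becomes
$M_4(1-B)$. Since $\av{[u(t')-u(0)]^2}=2M_2[1-c_0(t')]$, each of the last four
squares becomes $2M_2\varepsilon(t)$. Therefore $1-8\beta\varepsilon\le B\le1$, and
Eq.~(\ref{B}) gives Eq.~(\ref{bounds}). For the Gaussian profile
$M_k\propto u_0^k/k$, so $M_4/M_2=u_0^2/2$. This gives $\beta=2$ and Eq.~(\ref{u0}).

\textit{Level structure.} The factor $\kappa$ is the same for every $J$ and $J'$
\cite{Fomin}. The information on the transition lies instead in the relative strength
of the vector and tensor couplings. At $\theta=0$, Eq.~(\ref{W}) gives
$W_F/W_E=\lambda^2/\nu_F$, and Eq.~(\ref{lambda}) then gives Eq.~(\ref{ratio}). Each
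of its three branches is strictly monotonic for $J\ge1$. Their ranges meet only at
the value one, which is taken by $1\to0$ and $1\to1$.

These two transitions have $\lambda=-1$ and $\lambda=+1$. The Hamiltonian (\ref{H})
does not contain $\lambda$, and changing the sign of $\lambda$ only reverses $i_F$.
Moreover, the antiunitary time-reversal operator maps $H(u)$ to $-H(-u)$, and so maps
the evolution operator for $u$ to the one for $-u$. It preserves the unpolarized
state and changes each signal at most by a sign. The autocorrelations, which are
real, are therefore even in $u$. At equal $|u|$, the two transitions have the same
spectra for every $\theta$ and $\wL$, even without the secular approximation.

For $J=1/2$, $J_\parallel^2$ is a constant and $i_E=0$. The upper level then affects
only the overall scale of the Faraday noise. This establishes the exceptions
(\ref{pairs}).

Finally, the function $B(t)$ in Eq.~(\ref{B}) is the same for both signals. The ratio
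in Eq.~(\ref{spin}) is thus $(\nu_E/\nu_F)(1-b_E)/(1-b_F)$, which gives both the
limit and its error bound.

\section{Conclusion}

We have obtained the correlator of light-shifted spin noise for any spin, beam
profile and stationary motion. It shows that the central hole has a general origin.
At the Larmor frequency, the signal of each shifted coherence is a total time
derivative, so its noise is limited by the spin renewal rate. For the helium
transition at $\theta=0$, this remains true with saturation and optical pumping.

The same theory establishes what the spectrum measures. The peak separation depends
on the transport, whereas Eq.~(\ref{bounds}) gives the light shift independently of
it. The ratio (\ref{ratio}) identifies every isolated transition outside the two
pairs (\ref{pairs}), and dispersive spectra cannot separate the members of these
pairs.

These results are theoretical and have not been fitted to data. Apart from
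Eqs.~(\ref{ceiling}) and (\ref{exact}), they neglect photon scattering. Two natural
next steps are to include optical pumping for higher spins, and to find the delay in
Eq.~(\ref{bounds}) that best balances the systematic error against shot noise.

\end{document}
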